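\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{question}{Question}

\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Xall}{{\mathcal X}_{\mathrm{all}}}
\newcommand{\Xpr}{{\mathcal X}_{\mathrm{prime}}}
\newcommand{\Xp}{{\mathcal X}_{p^\infty}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{On the field generated by a single twisted central value of a newform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a newform of even weight and $\chi$ a Dirichlet character of
conductor prime to the level. The algebraic part of the central value of the
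twisted $L$-function lies in the field generated by the coefficients of $f$
and the values of $\chi$. We prove that, for a set of $\chi$ of density $1$,
its absolute square generates the maximal real subfield of this field over
$\QQ$. If the level is greater than $1$, the value itself generates the whole
field. No hypothesis on complex multiplication or inner twists is needed. The
same holds for almost all characters of prime conductor, and for all but
finitely many characters of $p$-power conductor. The last case strengthens a
theorem of Blomer, Burungale, Michel and Min.
\end{abstract}

\section{Statement of the results}\label{secresults}

Our main theorem identifies, for almost every Dirichlet character, the number
field generated by the central value of the corresponding twist of a newform.
We write $K^+$ for the maximal totally real subfield of a number field $K$.

\begin{thm}\label{thmdensity}
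Let $f$ be a newform of even weight $k\ge2$, level $N$ and any nebentypus,
with coefficient field $E_f$. Let $A(f,\chi)\in E_f(\chi)$ be the algebraic
part of the central $L$-value of $f$ twisted by $\chi$. Among the primitive
Dirichlet characters of conductor prime to $N$, ordered by conductor, the set
$$\left\{\chi \,:\, \QQ\bigl(|A(f,\chi)|^2\bigr)=E_f(\chi)^+\right\}$$
has density $1$. It also has density $1$ among the characters of prime
conductor.
\end{thm}

We recall the definition of $A(f,\chi)$. Let $L(f,\chi)$ be the value at
$s=k/2$ of the analytic continuation of $\sum a_m(f)\chi(m)m^{-s}$, and let
$G(\chi)$ be the Gauss sum. By Shimura \cite[Thm.~1]{Sh}, one can attach
nonzero periods $\Omega^\pm$ to $f$ and its Galois conjugates in such a way
that
\begin{equation}\label{eqshimura}
A(f,\chi):=\frac{L(f,\chi)}{G(\chi)\,\Omega_f^{\chi(-1)}}\in E_f(\chi),
\qquad \sigma\bigl(A(f,\chi)\bigr)=A(f^\sigma,\chi^\sigma)
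\end{equation}
for all primitive $\chi$ and all $\sigma\in\Gal(\Qbar/\QQ)$.

In a cyclotomic tower the exceptional set is finite.

\begin{thm}\label{thmtower}
Let $f$ be as in Theorem~\ref{thmdensity} and let $p$ be a prime. Suppose
that no Galois conjugate of $f$ is a twist of $f$ by a nontrivial character
of $p$-power conductor; this is automatic if $p\nmid N$. Then
$$\QQ\bigl(|A(f,\chi)|^2\bigr)=E_f(\chi)^+$$
for all but finitely many primitive characters $\chi$ of $p$-power conductor.
\end{thm}

The next lemma shows that these fields are as large as possible, and that
$|A(f,\chi)|^2$ carries no more information than $A(f,\chi)$.

\begin{lem}\label{lemcm}
The number $|A(f,\chi)|^2$ lies in $E_f(\chi)^+$ and in $\QQ(A(f,\chi))$.
Its image under $\sigma\in\Gal(\Qbar/\QQ)$ is $|A(f^\sigma,\chi^\sigma)|^2$.
\end{lem}

\begin{proof}
The Galois closure of $E_f(\chi)$ is totally real or CM, so complex
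conjugation is central in its Galois group. All three assertions follow from
this and \eqref{eqshimura}.
\end{proof}

\begin{cor}\label{corvalue}
Suppose that $N>1$. In both families of Theorem~\ref{thmdensity}, the set
$$\left\{\chi \,:\, \QQ(A(f,\chi))=E_f(\chi)\right\}$$
has density $1$.
\end{cor}

\begin{proof}
By Theorem~\ref{thmdensity} and Lemma~\ref{lemcm}, for almost all $\chi$ the
field $\QQ(A(f,\chi))$ contains $E_f(\chi)^+$, and in particular
$A(f,\chi)\neq0$. It remains to see that $A(f,\chi)$ is almost never real.
By the formula \eqref{eqroot} below for the root number,
$A(f,\chi)/\overline{A(f,\chi)}$ is $\chi(N)$ times an element of a fixed
finite set. The characters for which $\chi(N)$ has bounded order have density
$0$, by Proposition~\ref{propgeneric} and condition (G2) below.
\end{proof}

Taking $E_f=\QQ$ and listing the conjugates of $|A(f,\chi)|^2$ gives the
following.

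\begin{cor}
Let $\mathcal E$ be an elliptic curve over $\QQ$. For a set of density $1$ of
primitive characters $\chi$ of conductor prime to that of $\mathcal E$, the
numbers
$$|L(\mathcal E,\chi^j,1)|,\qquad 0<j<d/2,\quad (j,d)=1,$$
are pairwise distinct, where $d$ is the order of $\chi$.
\end{cor}

Two examples show the limits of these statements. For the cusp form of level
$1$ and weight $12$ and for even $\chi$, the functional equation forces
$A(f,\chi)$ to be real. So the assumption $N>1$ in Corollary~\ref{corvalue}
is needed. Next, let $f$ have trivial nebentypus, nonsquare level and
$E_f\ne\QQ$. Infinitely many quadratic twists of $f$ have root number $-1$,
and for them $A(f,\chi)=0$. So the exceptional set in
Theorem~\ref{thmdensity} can be infinite.

\medskip

The problem of generating Hecke fields by $L$-values goes back to Luo and
Ramakrishnan \cite{LR}, and it refines the nonvanishing theorem of Rohrlich
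\cite{Ro}. Luo and Ramakrishnan showed that the values attached to all
characters of $p$-power conductor together generate $E_f(\mu_{p^\infty})$
over $\QQ(\mu_{p^\infty})$. Sun \cite{Sun} showed that in such a tower a
single value $A(f,\chi)$ generates $E_f(\chi)$, with finitely many
exceptions. The closest result to ours is due to Blomer, Burungale, Michel
and Min \cite{BBMM}. They prove that $|A(f,\chi)|^2$ generates $E_f(\chi)$
\emph{over $\QQ(\mu_p)$}, when $f$ has neither complex multiplication nor a
quadratic inner twist, $p$ is odd, and $\chi$ has $p$-power order and large
$p$-power conductor.

Theorem~\ref{thmtower} determines the field generated over $\QQ$. It allows
$p=2$ and characters of any order, and for $p\nmid N$ it applies to every
$f$. The theorems of \cite{Sun} and \cite{BBMM} concern conductors that are
powers of a fixed prime. For general conductors, and already for prime
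conductors, we know of no earlier result like Theorem~\ref{thmdensity} or
Corollary~\ref{corvalue}. Nonvanishing for characters of prime conductor and
large order is a theorem of Chinta \cite{Ch}.

Our proof does not evaluate the second moment of the $L$-values over a Galois
orbit. An automorphism fixing $|A(f,\chi)|^2$ would force two explicit
measures on the orbit to overlap, and we separate these measures by a sum
over primes. The fact that weighting by $L$-values shifts the mean of such a
sum underlies weighted central limit theorems such as Fazzari's \cite{Fa}.
Separating two measures by a variance estimate is the classical method for
Riesz products \cite{BM}.

\section{Arithmetic input}\label{secarith}

We fix $f$. Let $\Xall$ and $\Xpr\subset\Xall$ be the two families of
Theorem~\ref{thmdensity}, and let $\Xp$ be the family of
Theorem~\ref{thmtower}. The conductor and the order of $\chi$ are always
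denoted by $q$ and $d$. The letter $\ell$ denotes a prime, and $\tau$ is the
divisor function. A positive rational number $r=m/n$ in lowest terms has
height $\hgt(r)=mn$, and it is \emph{prime to $q$} if $mn$ is. We put
$$T=T(q)=\exp\bigl(\log q/\sqrt{\log\log q}\bigr).$$
Thus $T=q^{o(1)}$, while $\exp(\sqrt{\log q})$ and $\max_{m\le q^2}\tau(m)$
are $T^{o(1)}$.

Put $\lambda_f(m)=a_m(f)m^{-(k-1)/2}$. We use Deligne's bound
$|\lambda_f(m)|\le\tau(m)$ and two standard consequences of Rankin--Selberg
theory (see \cite[Ch.~5]{IK}). With some $c_f>0$, and for any fixed newform
$g$ of weight $k$,
\begin{equation}\label{eqrankin}
\sum_{m\le x}|\lambda_f(m)|^2\sim c_fx,\qquad
\sum_{\ell\le x}\frac{\lambda_g(\ell)\overline{\lambda_f(\ell)}}{\ell}=
\begin{cases}\log\log x+O(1)&\text{if }g=f,\\ O(1)&\text{if }g\ne f.\end{cases}
\end{equation}

Suppose that $q$ is prime to $N$ or is a sufficiently large power of $p$.
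Write $N=N_1N_2$, where $N_1$ is the largest divisor of $N$ prime to $q$, and
let $\epsilon_2$ be the component modulo $N_2$ of the nebentypus. Then the
numbers $a_m(f)\chi(m)$ are the coefficients of a newform of level $N_1q^2$,
with root number
\begin{equation}\label{eqroot}
w(f,\chi)=c\,\chi(N_1)\,G(\chi)G(\chi\epsilon_2)/q .
\end{equation}
Here $c$ has absolute value $1$ and depends only on $f$, $q$ and $\chi(-1)$.
For $q$ prime to $N$ it takes finitely many values. See
\cite[Prop.~14.20]{IK} for $q$ prime to $N$, and \cite[Prop.~3.8]{JL} for the
local factors of a highly ramified twist. Define
$$P_X(f,\chi)=\sum_{m\ge1}\frac{\lambda_f(m)\chi(m)}{\sqrt m}\,V(m/X),\qquad
S_X(f,\chi)=\sum_{m\le X}\frac{\lambda_f(m)\chi(m)}{\sqrt m},$$
where $V(y)=\Gamma(k/2)^{-1}\int_{2\pi y}^\infty x^{k/2-1}e^{-x}\,dx$. We
have $0<V\le1$, $V(y)=1+O(y)$ and $V(y)\ll e^{-y}$. Splitting the Mellin
integral of the twisted newform gives
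\begin{equation}\label{eqafe}
L(f,\chi)=P_X(f,\chi)+w(f,\chi)\,\overline{P_{X'}(f,\chi)}
\qquad\text{whenever } XX'=N_1q^2 .
\end{equation}
In particular, with $\Delta(f,\chi)=P_{q\sqrt{N_1}}(f,\chi)-S_{q/T}(f,\chi)$,
\begin{equation}\label{eqdom}
|L(f,\chi)|^2\le 8\,|S_{q/T}(f,\chi)|^2+8\,|\Delta(f,\chi)|^2 .
\end{equation}

Let $Q$ be the power of $2$ with $Q/2<q\le Q$. Let $I_Q$ be the set of primes
between $\exp((\log Q)^{1/4})$ and $\exp((\log Q)^{1/3})$, so that
$\sum_{\ell\in I_Q}1/\ell\to\infty$. We call a primitive character $\psi$
\emph{$Q$-exceptional} if, for some Galois conjugate $g$ of $f$,
$$\Bigl|\sum_{\ell\in I_Q}
\frac{\lambda_g(\ell)\overline{\lambda_f(\ell)}\psi(\ell)}{\ell}\Bigr|
\ge\frac13\sum_{\ell\in I_Q}\frac1\ell .$$

Consider a sequence of characters $\chi$ with $q\to\infty$, taken either from
$\Xall$ or from $\Xp$. We omit its index from the notation. The sequence is
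\emph{generic} if the following conditions hold for all large $q$. In (G3)
and (G4), how large $q$ must be may depend on the data fixed there.
\begin{enumerate}
\item[(G1)] The ratio $q/\varphi(q)$ is bounded, and
$d\ge q\exp(-\sqrt{\log q})$.
\item[(G2)] If $r\ne1$ is prime to $q$ and $\hgt(r)\le T^2$, then $\chi(r)$
has order at least $q^{1/4}$.
\item[(G3)] Fix a subgroup $\Gamma\subset\QQ_{>0}$ of rank $10$. If its
elements are prime to $q$, then $|\chi(\Gamma)|\ge q^{8/9}$.
\item[(G4)] Fix an integer $K\ge1$ and $u,v\in\QQ_{>0}$ with $u\ne1$ and
$v\ne u^{\pm1}$. If $u$ and $v$ are prime to $q$, then there is no pair
consisting of an integer $a$ and a prime $t$ such that
$$\chi(u)^{aK}=\chi(v)^K\qquad\text{and}\qquad a^{2t}\equiv1 \pmod d.$$
\item[(G5)] For every Galois conjugate $g$ of $f$, the mean of
$|\Delta(g,\chi^j)|^2$ over $j\in(\ZZ/d\ZZ)^\times$ is $o(\log q)$.
\item[(G6)] (Required only for sequences taken from $\Xall$.) The
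$Q$-exceptional characters whose conductor divides $q$ have bounded
conductor.
\end{enumerate}

\begin{prop}\label{propgeneric}
\begin{enumerate}[(a)]
\item Every sequence taken from $\Xp$ with $q\to\infty$ is generic.
\item Every subset of positive upper density of $\Xall$, or of $\Xpr$,
contains a generic sequence.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with a bound used in both parts. Write
$\Delta(g,\chi)=\sum c_m\chi(m)$, where $c_m$ depends only on $g$ and $q$.
Orthogonality, the Cauchy--Schwarz inequality in each residue class, and
\eqref{eqrankin} give
\begin{equation}\label{eqtail}
\sum_{\chi \bmod q}|\Delta(g,\chi)|^2
\ll q\sum_m (1+m/q)^2|c_m|^2\ll q\log T .
\end{equation}

(a) Here $q/p^2$ divides $d$, and the order of the kernel of $\chi$ divides
$2(p-1)$. This gives (G1). It also gives $\varphi(d)\gg q$, so (G5) follows
from \eqref{eqtail}. If $r\ne1$ is prime to $p$, the power of $p$ dividing
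$r^{2(p-1)}-1$ is at most $\hgt(r)^{2p}$. Hence
\begin{equation}\label{eqtowerorder}
\text{the order of $\chi(r)$ is }\gg_p q\,\hgt(r)^{-2p},
\end{equation}
which gives (G2) and (G3).

Suppose that (G4) fails infinitely often for some $K,u,v$. With $K'=2(p-1)K$
we have $u^{aK'}\equiv v^{K'}\pmod q$. So the integers $a$ tend $p$-adically
to $\alpha=\log_pv/\log_pu$. The order of $a$ modulo $q/p^2$ divides $2t$ and
has no prime factor larger than $p$, so it divides $2\cdot p!$. Thus $\alpha$
is a root of unity. By Mahler's $p$-adic Gelfond--Schneider theorem
\cite{Ma}, a quotient of $p$-adic logarithms of algebraic numbers is rational
or transcendental. Hence $\alpha=\pm1$ and $v=u^{\pm1}$, a contradiction.

(b) By the \emph{probability} of a property we mean the upper limit, as
$Q\to\infty$, of its frequency among the members of the family with
$Q/2<q\le Q$. There are $\gg Q^2$ such members in $\Xall$ and
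$\gg Q^2/\log Q$ in $\Xpr$. It therefore costs probability $O(\varepsilon)$
to discard a proportion $\varepsilon$ of the integers (respectively primes)
$q$, or to discard $\varepsilon q$ characters for each $q$. We show that the
boundedness requirements in (G1) and (G6), with a bound $B$, fail with
probability $O(1/B)$, and that each of the countably many other requirements
fails with probability $0$. Taking $B$ large, a diagonal selection then
proves (b).

\smallskip
\emph{Condition} (G1). The ratio $q/\varphi(q)$ has bounded mean. Let $e_q$
be the exponent of $(\ZZ/q\ZZ)^\times$. It is $q-1$ for prime $q$, and it is
$q(\log q)^{-\log\log\log q+O(1)}$ for almost all integers $q$ by
\cite[Thm.~2]{EPS}. A prime power $\ell^i\mid e_q$ divides $e_q/d$ for a
proportion at most $\ell^{-i}$ of the characters modulo $q$. So the mean of
$\log(e_q/d)$ over these characters is at most
$\sum_{\ell^i\mid e_q}\ell^{-i}\log\ell\ll\log\log q$. Now apply Markov's
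inequality.

\smallskip
\emph{Conditions} (G2) \emph{and} (G3). We follow the counting arguments of
\cite{EM} and \cite{KP}. For a subgroup $\Gamma\subset\QQ_{>0}$ prime to $q$
we have
\begin{equation}\label{eqorders}
|\chi(\Gamma)|\ge (d/q)^2\prod_{\ell\mid q}|\Gamma\bmod\ell| .
\end{equation}
Indeed, $\prod_{\ell\mid q}(\Gamma\bmod\ell)$ embeds in
$(\ZZ/q\ZZ)^\times$, so it has a cyclic subgroup of index at most $q/d$. Its
exponent divides $|\Gamma\bmod q|$, and the kernel of $\chi$ has order at
most $q/d$.

For (G2), call $\ell$ bad if some $r\ne1$ of height at most $T(Q)^2$ has
order at most $\ell^{1/3}$ modulo $\ell$. A bad $\ell\le x$ divides a nonzero
integer $m^i-n^i$ with $mn\le T(Q)^2$ and $i\le x^{1/3}$. So there are
$O(T(Q)^3x^{2/3})$ bad primes up to $x$.

For (G3), let $u_1,\dots,u_{10}$ be a basis of $\Gamma$, and call $\ell$ bad
if $|\Gamma\bmod\ell|\le\ell^{9/10}$. By the pigeonhole principle, a bad
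$\ell\le x$ divides the numerator of some
$u_1^{i_1}\cdots u_{10}^{i_{10}}-1$ with $0<\max|i_h|\le x^{9/100}$. So there
are $O(x^{99/100})$ bad primes up to $x$.

In both cases almost no prime $q\le Q$ is bad, and the sum of
$(\log\ell)/\ell$ over the bad primes is $O(\log T(Q))=o(\log Q)$. Let
$q^\flat$ be the product of the primes that divide $q$ and are not bad. The
mean of $\log(q/q^\flat)$ over $q\le Q$ is then $o(\log Q)$. So
$q^\flat\ge q^{0.99}$ for almost all integers $q$ and almost all primes $q$.
Together with \eqref{eqorders} and (G1), this gives (G2) and (G3).

\smallskip
\emph{Condition} (G4). Put $w_1=u/v$ and $w_2=uv$; both differ from $1$. Call
$\ell$ a \emph{witness} for $\chi$ if $\ell\equiv3\pmod4$, $\ell\nmid K$, and
$\ell$ divides the orders of both $\chi(w_1)$ and $\chi(w_2)$. Suppose that
$\ell$ is a witness and that $(a,t)$ is a pair as in (G4). Then $t$ is odd
and divides $\ell(\ell-1)$. Otherwise $a\equiv\pm1$ modulo the $\ell$-part of
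$d$, and the equation $\chi(u)^{aK}=\chi(v)^K$ would show that $\chi(w_1)$ or
$\chi(w_2)$ has order prime to $\ell$. Consequently (G4) holds if $\chi$ has
two witnesses $\ell_1,\ell_2$ with $\ell_2\equiv-1\pmod{\ell_1(\ell_1-1)}$.

Let $M\ge1$ and let $\varepsilon>0$ be small. Choose a finite set $\Lambda$
of primes $\ell\equiv-1\pmod{4M}$, all larger than $K$ and $1/\varepsilon$,
such that neither $w_i$ is an $\ell$-th power in $\QQ$ and
$\prod_{\ell\in\Lambda}(1-1/(\ell-1))<\varepsilon$. By Chebotarev's density
theorem for $\QQ(\mu_\ell,w_i^{1/\ell})$, the primes $q_1\equiv1\pmod\ell$
modulo which $w_i$ is an $\ell$-th power have density $1/(\ell(\ell-1))$. So
every prime $q_1$ outside a set of density $O(\varepsilon)$ admits an
$\ell\in\Lambda$ such that $q_1\equiv1\pmod\ell$ and neither $w_i$ is an
$\ell$-th power modulo $q_1$. Almost every integer has such a prime factor
$q_1$.

If such a $q_1$ divides $q$, then $\ell$ divides the order of each $w_i$
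modulo $q$. So $\ell$ is a witness for all but a proportion $2/\ell$ of the
characters modulo $q$. Thus, for $q$ prime to $u$ and $v$, the set $\Lambda$
contains a witness except with probability $O(\varepsilon)$. Apply this first
with $M=1$, and then with $M$ equal to the product of $\ell(\ell-1)$ over the
first set $\Lambda$. Since $\varepsilon$ is arbitrary, (G4) fails with
probability $0$.

\smallskip
\emph{Condition} (G5). By \eqref{eqtail} and Markov's inequality, the mean in
(G5) exceeds $(\log q)(\log\log q)^{-1/4}$ for only $o(q)$ characters modulo
$q$.

\smallskip
\emph{Condition} (G6). Fix $g$. Put
$b_\ell=\lambda_g(\ell)\overline{\lambda_f(\ell)}$, so that $|b_\ell|\le4$,
and $W=\sum_{\ell\in I_Q}1/\ell$. If $\psi\neq\psi'$ are primitive of
conductor at most $(\log Q)^{10}$, the Siegel--Walfisz theorem gives
$\sum_{\ell\in I_Q}\psi(\ell)\overline{\psi'(\ell)}/\ell=O(1)$. If $R$ of
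these characters are $Q$-exceptional for $g$, the Cauchy--Schwarz inequality
gives $(RW/3)^2\le16W(RW+O(R^2))$. Hence $R=O(1)$.

Now let $(\log Q)^{10}\le x\le Q$. Cut $I_Q$ into fewer than $\log Q$ pieces,
each contained in an interval $(P,2P]$. For a $Q$-exceptional $\psi$, the sum
of $b_\ell\psi(\ell)/\ell$ over some piece has absolute value at least
$1/\log Q$. For a given piece, let $h$ be the least integer with
$P^h\ge x^2$. The $h$-th power of the sum has the form
$\sum_{m\le(2P)^h}c_m\psi(m)$ with $\sum|c_m|^2\le h!\,(16/P)^h$. By the
large sieve inequality \cite[Thm.~7.13]{IK}, the sum of its absolute squares
over all primitive $\psi$ of conductor at most $x$ is at most
$(x^2+(2P)^h)\sum|c_m|^2\le2(32h)^h$. So the piece accounts for at most
$2(32h\log^2Q)^h$ characters. Since $h\le1+2(\log x)(\log Q)^{-1/4}$, the
number of $Q$-exceptional characters of conductor at most $x$ is
$$\ll(\log Q)^4x^{o(1)}\ll x^{1/2}.$$
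It follows that the reciprocals of the exceptional conductors in $(B,Q]$ have
sum $O(1/B)+o(1)$. This bounds the proportion of integers $q\le Q$ divisible
by one of them. Only $O(Q^{1/2})$ primes $q\le Q$ are exceptional conductors.
\end{proof}

\section{Analytic input}\label{secanalytic}

In this section $\chi$ runs through a generic sequence and $q$ is large.
Implied constants may depend on $f$ and on the sequence. We use only (G1) and
(G2). All results therefore hold, uniformly, when $f$ and $\chi$ are replaced
by any of their Galois conjugates.

Let $E$ be the Galois closure of $E_f$. Choose $D$ such that the maximal
abelian subfield of $E$ lies in $\QQ(\mu_D)$, and put
$$U=\{j\in(\ZZ/d\ZZ)^\times : j\equiv1 \bmod (d,D)\}.$$
For each $j\in U$, some element of $\Gal(\Qbar/E)$ sends $\chi$ to $\chi^j$.
We write $\EE_j$ for the mean over $j\in U$, and
$\rho(\zeta)=\EE_j\,\zeta^j$ for $\zeta\in\mu_d$.

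Suppose that $\zeta$ has order $e$. Detecting the congruence by characters
modulo $(e,D)$ expresses $\varphi(e)\rho(\zeta)$ as a sum of at most $D$
Gauss sums, each of absolute value at most $\sqrt D$. Hence
\begin{equation}\label{eqrho}
|\rho(\zeta)|\ll 1/\varphi(e).
\end{equation}
Together with (G1) this gives, for every $\zeta\in\mu_d$,
\begin{equation}\label{eqrhosum}
\sum_{x\in(\ZZ/q\ZZ)^\times}|\rho(\chi(x)\zeta)|\ll\tau(d)\,q/d=T^{o(1)} .
\end{equation}

\begin{lem}\label{lemorth}
Let $\zeta\in\mu_d$. There is at most one $r\in\QQ_{>0}$, prime to $q$ and of
height at most $T$, such that $\chi(r)\zeta$ has order less than $q^{1/8}$.

Let $X,Y\ge1$ with $XY\le(q/T)^2$. Let $\alpha_m$ $(m\le X)$ and $\beta_n$
$(n\le Y)$ be supported on integers prime to $q$, with
$|\alpha_m|\le\tau(m)/\sqrt m$ and $|\beta_n|\le\tau(n)/\sqrt n$. Then
$$\EE_j\,\zeta^j\sum_{m,n}\alpha_m\overline{\beta_n}\,\chi^j(m/n)
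=\rho(\chi(r)\zeta)\sum_{m/n=r}\alpha_m\overline{\beta_n}+O(T^{-1/3}),$$
where the main term is omitted if $r$ does not exist.
\end{lem}

\begin{proof}
The quotient of two different such $r$ would violate (G2). The left side
equals $\sum\alpha_m\overline{\beta_n}\,\rho(\chi(m/n)\zeta)$. By
\eqref{eqrho}, the terms with $\hgt(m/n)\le T$ and $m/n\ne r$ contribute
$O(T^3q^{-1/9})$.

For the terms with $\hgt(m/n)>T$, fix $x\in(\ZZ/q\ZZ)^\times$ and a dyadic
box $M\le m<2M$, $M'\le n<2M'$. Consider those terms in the box that satisfy
$m\equiv xn\pmod q$. They lie in a lattice of covolume $q$. If they all have
the same ratio $m/n$, they are multiples of one primitive vector of height
greater than $T$, so there are at most $2\sqrt{MM'/T}$ of them. Otherwise the
rectangle $[-2M,2M]\times[-2M',2M']$ contains two independent lattice
vectors, and so it contains $O(MM'/q)$ lattice points. In either case the sum
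of $|\alpha_m\beta_n|$ over these terms is at most
$$T^{o(1)}\bigl(T^{-1/2}+\sqrt{XY}/q\bigr)\le T^{-1/2+o(1)}.$$
Now sum over the $O(\log^2q)$ boxes, and over $x$ using \eqref{eqrhosum}.
\end{proof}

By \eqref{eqrankin} we have $\sum_{m\le X}|\lambda_f(m)|^2/m\asymp\log X$.
Restricting to $(m,q)=1$ loses at most the factor
$\prod_{\ell\mid q}\sum_{i\ge0}(i+1)^2\ell^{-i}$, which is bounded by (G1).
So
\begin{equation}\label{eqdiag}
\sum_{m\le X,\ (m,q)=1}\frac{|\lambda_f(m)|^2}{m}\asymp\log q
\qquad(q^{1/4}\le X\le q).
\end{equation}

The next lemma combines a Galois average as in \cite{Ro} and \cite{Ch} with
the method of \cite{RS} for lower bounds of moments.

\begin{lem}\label{lemlower}
We have $\EE_j\,|L(f,\chi^j)|^2\gg\log q$.
\end{lem}

\begin{proof}
Put $R(j)=S_{q^{1/4}}(f,\chi^j)$. Lemma~\ref{lemorth} with $\zeta=1$, and
\eqref{eqdiag}, give $\EE_j|R(j)|^2\ll\log q$. By the Cauchy--Schwarz
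inequality it is enough to show that
$|\EE_j\,L(f,\chi^j)\overline{R(j)}|\gg\log q$.

Apply \eqref{eqafe} with $X=N_1q^{3/2}$ and $X'=q^{1/2}$. In $P_X$ the terms
with $m>q^{8/5}$ are negligible. So Lemma~\ref{lemorth} gives
$$\EE_j\,P_X(f,\chi^j)\overline{R(j)}
=\sum_{n\le q^{1/4},\ (n,q)=1}\frac{|\lambda_f(n)|^2}{n}V(n/X)+o(1)
\gg\log q .$$
For the second term of \eqref{eqafe}, write
$$G(\chi^j)G(\chi^j\epsilon_2)=\sum_{x\in(\ZZ/q\ZZ)^\times}\chi^j(x)\,
\mathrm{Kl}(x),\qquad
\mathrm{Kl}(x)=\sum_{yz\equiv x\ (q)}\epsilon_2(z)\,e^{2\pi i(y+z)/q}.$$
Expanding $\epsilon_2$ in additive characters modulo $N_2$ and using Weil's
bound for Kloosterman sums \cite[Cor.~11.12]{IK}, we get
$|\mathrm{Kl}(x)|\le q^{1/2+o(1)}$. By \eqref{eqroot} and \eqref{eqrhosum},
it follows that $|\EE_j\,w(f,\chi^j)\zeta^j|\le q^{-1/2+o(1)}$ for every
$\zeta\in\mu_d$. Summing trivially over the terms of $P_{X'}$ and $R$, we
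obtain
$$\bigl|\EE_j\,w(f,\chi^j)\overline{P_{X'}(f,\chi^j)}\,\overline{R(j)}\bigr|
\le q^{-1/2+1/4+1/8+o(1)}=o(1).$$
\end{proof}

Let $\nu_{f,\chi}$ be the probability measure on $U$ that gives $j$ a weight
proportional to $|S_{q/T}(f,\chi^j)|^2$.

\begin{prop}\label{propmeasure}
\begin{enumerate}[(a)]
\item Fix $\delta>0$, and suppose that $\zeta\in\mu_d$ satisfies
$|\int\zeta^j\,d\nu_{f,\chi}(j)|\ge\delta$. If $q$ is large, then
$\zeta^K=\chi(v)^K$ for some integer $K\ge1$ and some $v\in\QQ_{>0}$ prime to
$q$, with $K$ and $\hgt(v)$ bounded in terms of $\delta$.

\item Let $\psi$ be a power of $\chi$ of order less than $q^{1/8}$. Let $\cP$
be a set of primes $\ell\le\exp(\sqrt{\log q})$ not dividing $q$, and let
$|b_\ell|\le2$. Then
$$\int\biggl|\sum_{\ell\in\cP}\frac{b_\ell\,\psi^j(\ell)}{\sqrt\ell}
\Bigl(\chi^j(\ell)-\frac{\overline{\lambda_f(\ell)}}{\sqrt\ell}\Bigr)
\biggr|^2d\nu_{f,\chi}(j)\ll1+\sum_{\ell\in\cP}\frac1\ell ,$$
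with an implied constant independent of $\psi$, $\cP$ and the $b_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
For $r=m/n$ in lowest terms and prime to $q$, put
$$H(r)=\frac1{\sqrt{mn}}\sum_{\substack{s\le q/(T\max(m,n))\\ (s,q)=1}}
\frac{\lambda_f(sm)\overline{\lambda_f(sn)}}{s}.$$
Then $H(1)\asymp\log q$ by \eqref{eqdiag}. Lemma~\ref{lemorth} gives, with
the same convention on $r$,
\begin{equation}\label{eqfourier}
\int\zeta^j\,d\nu_{f,\chi}(j)
=\rho(\chi(r)\zeta)\,\frac{H(r)}{H(1)}+O(T^{-1/3}).
\end{equation}

(a) In the sum defining $H(r)$, write $s=s_1s_2$, where $s_1$ is composed of
primes dividing $mn$ and $s_2$ is prime to $mn$. This gives
$$|H(r)|\le\frac{H(1)}{\sqrt{mn}}\sum_{s_1}\frac{\tau(s_1m)\tau(s_1n)}{s_1}
\ll H(1)\hgt(r)^{-1/3}.$$
By \eqref{eqfourier} and \eqref{eqrho}, the number $r$ exists, and both its
height and the order of $\chi(r)\zeta$ are bounded in terms of $\delta$. Take
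$v=1/r$.

(b) Put $W=\sum_{\ell\in\cP}1/\ell$ and expand the square. The diagonal terms
contribute $O(W)$. Let $\ell\ne\ell'$ be in $\cP$, and put
$\omega=\psi(\ell/\ell')$ and $\eta=1/\ell+1/\ell'+(\log q)^{-1/2}$. For
$m\in\{1,\ell'\}$ and $n\in\{1,\ell\}$ we have
$$\frac{H(m/n)}{H(1)}
=\frac{\lambda_f(m)\overline{\lambda_f(n)}+O(\eta)}{\sqrt{mn}} .$$
Indeed, for $s$ prime to $\ell\ell'$ the summand is
$\lambda_f(m)\overline{\lambda_f(n)}|\lambda_f(s)|^2/s$. The other $s$
contribute $O((1/\ell+1/\ell')\log q)$, by the factorization used in (a). The
difference between the ranges of summation contributes $O(\sqrt{\log q})$, by
\eqref{eqrankin}.

Apply \eqref{eqfourier} to $\zeta=\omega\chi(n/m)$, for which $r=m/n$. In the
following integral the four main terms then cancel:
$$\int\omega^j
\Bigl(\chi^j(\ell)-\frac{\overline{\lambda_f(\ell)}}{\sqrt\ell}\Bigr)
\Bigl(\overline{\chi^j(\ell')}-\frac{\lambda_f(\ell')}{\sqrt{\ell'}}\Bigr)
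d\nu_{f,\chi}(j)\ll\frac{\eta}{\sqrt{\ell\ell'}}+T^{-1/3}.$$
So the off-diagonal terms contribute
$$\ll W+W^2(\log q)^{-1/2}+\exp(\sqrt{\log q})\,T^{-1/3}.$$
This is $O(1+W)$, because $W\ll\log\log q$.
\end{proof}

\section{Proof}

Both theorems of Section~\ref{secresults} follow from one statement about
generic sequences.

\begin{thm}\label{thmgeneric}
Let $\chi$ run through a generic sequence. If it is taken from $\Xp$, assume
the hypothesis of Theorem~\ref{thmtower}. Then
$\QQ(|A(f,\chi)|^2)=E_f(\chi)^+$ for all but finitely many of its members.
\end{thm}

\begin{proof}
Subsequences of a generic sequence are generic. So we may suppose, for a
contradiction, that $F=\QQ(|A(f,\chi)|^2)$ is a proper subfield of
$E_f(\chi)^+$ for every member.

\smallskip
\emph{Step 1: choice of an automorphism.} If $\Gal(\Qbar/F)$ acts
nontrivially on $\QQ(\chi)^+$, choose an element $\sigma$ whose restriction
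to this field has prime order. Otherwise, choose any
$\sigma\in\Gal(\Qbar/F)$ that is nontrivial on $E_f(\chi)^+$. Write
$f^\sigma=g$ and $\chi^\sigma=\chi^a$. In both cases $\sigma$ fixes $F$, it
is nontrivial on $E_f(\chi)^+$, and $a^{2t}\equiv1\pmod d$ for some prime
$t$. These properties persist if we compose $\sigma$ with complex
conjugation, which changes $a$ to $-a$. After passing to a subsequence, $g$
is fixed.

By Lemma~\ref{lemcm} we have $|A(f,\chi)|^2=|A(g,\chi^a)|^2$. Applying
$\Gal(\Qbar/E)$ to this identity gives
\begin{equation}\label{eqrelation}
|L(f,\chi^j)|=\bigl|\Omega_f^{\chi(-1)}/\Omega_g^{\chi(-1)}\bigr|\cdot
|L(g,\chi^{aj})|\qquad\text{for all }j\in U.
\end{equation}

\smallskip
\emph{Step 2: two measures overlap.} Put $\nu=\nu_{f,\chi}$ and
$\nu'=\nu_{g,\chi^a}$, and let $J$ be any subset of $U$. For $j\in J$, bound
$|L(f,\chi^j)|^2$ by \eqref{eqdom}. For $j\notin J$, use \eqref{eqrelation}
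and then \eqref{eqdom} for $g$ and $\chi^{aj}$. The group $U$ has bounded
index in $(\ZZ/d\ZZ)^\times$, so (G5) controls the terms involving $\Delta$.
The mean squares of the sums $S_{q/T}$ are $O(\log q)$, by
Lemma~\ref{lemorth} and \eqref{eqdiag}. We get
$$\EE_j\,|L(f,\chi^j)|^2\ll
\bigl(\nu(J)+\nu'(U\setminus J)+o(1)\bigr)\log q .$$
By Lemma~\ref{lemlower} there is therefore a constant $c_0>0$ such that, for
large $q$,
\begin{equation}\label{eqoverlap}
\nu(J)+\nu'(U\setminus J)\ge2c_0\qquad\text{for all }J\subset U.
\end{equation}

Let $\cP$ be the set of primes not dividing $q$ in a subinterval of
$[1,\exp(\sqrt{\log q})]$, and put
$$W=\sum_{\ell\in\cP}\frac1\ell,\qquad
Z(j)=\sum_{\ell\in\cP}\frac{\lambda_g(\ell)\chi^{aj}(\ell)}{\sqrt\ell},\qquad
J=\{j\in U:|Z(j)-W|\le W/4\}.$$
By (G1) the sum $\sum_{\ell\mid q}1/\ell$ is bounded, so \eqref{eqrankin}
gives $\sum_{\ell\in\cP}|\lambda_g(\ell)|^2/\ell=W+O(1)$. Apply
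Proposition~\ref{propmeasure}(b) to $g$ and $\chi^a$, with $\psi=1$ and
$b_\ell=\lambda_g(\ell)$. It yields $\int|Z-W|^2d\nu'\ll1+W$. By Chebyshev's
inequality and \eqref{eqoverlap}, there is a constant $W_0$, independent of
the interval, such that
\begin{equation}\label{eqmass}
\nu(J)\ge c_0\qquad\text{whenever }W\ge W_0 .
\end{equation}

\smallskip
\emph{Step 3: one of $\chi^{a-1}$ and $\chi^{a+1}$ has small order.} Choose
$19$ disjoint bounded intervals, independent of $q$. Take them so long that
for each of them, and for every $q$ in the sequence, we have $W\ge W_0$ and
$c_0(3W/4)^2\ge4W+1$. This is possible because $\sum_{\ell\mid q}1/\ell$ is
bounded.

For each of these intervals, \eqref{eqmass} gives $\int|Z|^2d\nu\ge4W+1$. The
diagonal terms of $|Z|^2$ contribute at most $4W$. Hence there are distinct
primes $\ell,\ell'\in\cP$ such that $u=\ell/\ell'$ satisfies
$$\Bigl|\int\chi(u)^{aj}\,d\nu(j)\Bigr|\ge\delta,$$
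where $\delta>0$ depends only on the interval. By
Proposition~\ref{propmeasure}(a), $\chi(u)^{aK}=\chi(v)^K$ with $K$ and
$\hgt(v)$ bounded. After passing to a subsequence, $u$, $v$ and $K$ are
independent of $q$. Condition (G4) then forces $v=u^{\pm1}$.

The $19$ numbers $u$ found in this way are multiplicatively independent, and
$10$ of them come with the same sign. After composing $\sigma$ with complex
conjugation if necessary, this sign is $+$; Steps 1 and 2 apply equally to
the new $\sigma$. Put $\psi=\chi^{a-1}$, and let $\Gamma$ be the group
generated by these $10$ numbers. There is a fixed $K$ such that $\psi^K$ is
trivial on $\Gamma$. So $|\chi(\Gamma)|$ divides $K(a-1)$, and by (G3) the
order of $\psi$ is at most
\begin{equation}\label{eqpsi}
Kd/|\chi(\Gamma)|\le Kq^{1/9}<q^{1/8}.
\end{equation}

\smallskip
\emph{Step 4: the automorphism is trivial.} Now let $\cP$ be the set of
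primes in $I_Q$ not dividing $q$, so that $W\to\infty$. Put
$$Y(j)=\sum_{\ell\in\cP}
\frac{\lambda_g(\ell)\overline{\lambda_f(\ell)}\psi^j(\ell)}{\ell}.$$
We have $\chi^{aj}=\psi^j\chi^j$. By \eqref{eqpsi} we may apply
Proposition~\ref{propmeasure}(b) to $f$ and $\chi$, with this $\psi$ and with
$b_\ell=\lambda_g(\ell)$. It gives $\int|Z-Y|^2d\nu\ll W$. By \eqref{eqmass},
some $j\in J$ satisfies $|Z(j)-Y(j)|\ll\sqrt W$. For large $q$ it follows
that
\begin{equation}\label{eqlarge}
|Y(j)|\ge W/2 .
\end{equation}

Let $\psi_0$ be the primitive character inducing $\psi^j$. Its conductor is
bounded. For a sequence taken from $\Xall$ this follows from (G6), since
\eqref{eqlarge} shows that $\psi_0$ is $Q$-exceptional. For a sequence taken
from $\Xp$, the left side of \eqref{eqpsi} is bounded by
\eqref{eqtowerorder}, and only finitely many characters of $p$-power
conductor have a given order.

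After passing to a subsequence, $\psi_0$ is therefore fixed. Since
$W\to\infty$, a comparison of \eqref{eqlarge} with \eqref{eqrankin} shows
that the newform attached to $g\otimes\psi_0$ is $f$. This forces $\psi_0=1$.
In the case of $\Xp$, that is our hypothesis. In the case of $\Xall$, the
conductor of $\psi_0$ is prime to $N$, and a nontrivial twist of this kind
would raise the level. Hence $g=f$ and $\psi=1$, so that $\chi^\sigma=\chi$.
Thus $\sigma$ is trivial on $E_f(\chi)$, contrary to its choice.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmdensity} and \ref{thmtower}]
By Theorem~\ref{thmgeneric}, the set of $\chi$ with
$\QQ(|A(f,\chi)|^2)\ne E_f(\chi)^+$ contains no generic sequence. By
Proposition~\ref{propgeneric}, it has density $0$ in $\Xall$ and in $\Xpr$,
and it is finite in $\Xp$.
\end{proof}

\section{Characters of smaller order: questions}

The proof needs the Galois orbit of $\chi$ to be almost as large as the group
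of all characters modulo $q$. It also discards the characters that violate
one of the conditions (G1)--(G6), and we have no reason to think that all of
these are true exceptions. We do not know the answer to either of the
following questions.

\begin{question}
Let $\theta>0$. Is $\QQ(|A(f,\chi)|^2)=E_f(\chi)^+$ for all but finitely many
primitive $\chi$ of conductor $q$ prime to $N$ and of order at least
$q^\theta$?
\end{question}

For characters of bounded order the Galois orbits have bounded size, so the
averages of Section~\ref{secanalytic} are not available.

\begin{question}
Fix $d\ge3$. Does the same equality hold for a set of density $1$ among the
primitive characters of order $d$ and conductor prime to $N$?
\end{question}

\end{document}
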